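\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Del}{\mathcal{D}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{Decorated discrete conformal equivalence\\ in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

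\begin{document}
\maketitle

\begin{abstract}
We study the prescribed cone-angle problem for decorated spherical surfaces, extending the
discrete conformal invariant of Bobenko and Lutz to all spherical cone-metrics with disjoint
vertex-disks. In every genus, non-resonant cone-angles with non-zero Chen--Lin degree are
attained in every discrete conformal class. This covers Troyanov's whole subcritical range as
well as surfaces of arbitrarily large area.

For convex metrics on the sphere with at least three cone-points we obtain a necessary and
sufficient condition for existence, and we prove uniqueness. Examples show that both existence
and uniqueness can fail for other angles.
\end{abstract}

\section{Introduction}

A Riemann surface with marked points carries a conformal hyperbolic or flat metric with given
cone-angles whenever the Gau{\ss}--Bonnet formula permits it, and this metric is essentially
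unique \cite{McO,Tro}. In positive curvature both statements fail, because area can concentrate
at points. Among the general results are the subcritical existence theorem of
\textsc{M.~Troyanov} \cite{Tro}, the uniqueness theorem of \textsc{F.~Luo} and \textsc{G.~Tian}
\cite{LT}, and the degree formula of \textsc{C.-C.~Chen} and \textsc{C.-S.~Lin} \cite{CL}.

For discrete conformal equivalence by vertex scaling \cite{Luo,BPS}, the flat and hyperbolic
problems were solved by \textsc{X.~Gu} \emph{et al.}\ \cite{GLSW,GGLSW}. \textsc{A.~Bobenko} and
\textsc{C.~Lutz} enlarged the theory by attaching a circle to each vertex, which brings in
inversive distance circle packings. They solved the flat and hyperbolic problems for such
decorated surfaces \cite{BL1,BL2}. Their spherical theorem treats the round sphere, where all
angles equal $2\pi$.

This article has three goals. The first is to define discrete conformal classes for all decorated
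spherical metrics. The second is to carry the existence results that follow from the Chen--Lin
formula over to these classes. The third is to settle the convex case on the sphere.

\subsection{Statements, related work, and open problems}

\paragraph{The spherical problem.}
Throughout, $S$ is a closed oriented surface of genus $g$ with a set $V$ of $n\geq1$ marked points,
and $2g-2+n>0$. A \emph{decorated spherical metric} $(d,r)$ consists of a metric of curvature $1$
with conical singularities in $V$ and of disjoint embedded disks of radii $r_i\geq0$ about the
vertices. If the cone-angles are $\Theta\in\RR_{>0}^V$, the area is
\[
  A=A(\Theta)=\sum_i\Theta_i-2\pi(2g-2+n).
\]
The main theorem of \cite{BL2} realizes every $\Theta$ with $A<0$ by a hyperbolic metric in each
discrete conformal class, and \cite{BL1} treats $A=0$. We consider $A>0$.

In \cite{BL2} a spherical metric is glued from convex triangles and has radii $r_i<\pi/2$. It
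determines a complete hyperbolic metric on $S\setminus V$ whose ends are cusps or funnels, its
\emph{fundamental discrete conformal invariant}. Metrics with the same invariant are
\emph{discretely conformally equivalent}. Both restrictions obstruct existence
(Examples~\ref{ex:triangles} and~\ref{ex:radii}). In Sec.~\ref{sec:invariant} we define the
invariant without them. The two definitions agree whenever that of \cite{BL2} applies.

\paragraph{Existence in every genus.}
Call $\Theta$ \emph{resonant} if $A=4\pi m+2\sum_{i\in I}\Theta_i$ for an integer $m\geq0$ and a
subset $I\subseteq V$. Expand
\[
  (1-x)^{2-2g-n}\prod_{i\in V}\bigl(1-x^{\Theta_i/2\pi}\bigr)=\sum_{s\geq0}c_sx^s
  \qquad\text{and put}\qquad
  \deg\Theta=\sum_{s<A/4\pi}c_s .
\]

\begin{theorem}[spherical prescribed cone-angle problem]\label{thm:existence}
Let $\Theta\in\RR_{>0}^V$ be non-resonant, with $A(\Theta)>0$ and $\deg\Theta\neq0$. Then every
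complete hyperbolic metric on $S\setminus V$ is the fundamental discrete conformal invariant of a
decorated spherical metric with cone-angles $\Theta$.
\end{theorem}

\begin{corollary}\label{cor:ranges}
Every discrete conformal class contains a decorated spherical metric with cone-angles $\Theta$ in
each of the following cases.
\begin{enumerate}
\item \emph{(Troyanov's range)} $0<A<4\pi$ and $A<2\Theta_i$ for all $i$.
\item $g\geq1$, $0<A\notin4\pi\mathbb{Z}$, and each $\Theta_i$ is a multiple of $2\pi$ or exceeds
$A/2$. The last condition is automatic if at most one angle differs from $2\pi$.
\end{enumerate}
\end{corollary}

For small area the solutions stay within the original framework.

\begin{corollary}\label{cor:classical}
Let $(d,r)$ be a hyperideally decorated piecewise spherical metric in the sense of \cite{BL2}, of
any genus. Suppose that $0<A(\Theta)<2\pi$, that $A<2\Theta_i$ if $r_i=0$, and that
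$A\leq\Theta_i$ if $r_i>0$. Then $(d,r)$ is discretely conformally equivalent to a metric of the
same kind with cone-angles $\Theta$.
\end{corollary}

The bound $2\pi$ is optimal in every positive genus (Example~\ref{ex:triangles}). The earlier
results known to us for angles other than $2\pi$ all concern $g=0$ and $r\equiv0$.
\textsc{I.~Izmestiev}, \textsc{R.~Prosanov} and \textsc{T.~Wu} \cite{IPW} proved existence and
uniqueness in Troyanov's range when all $\Theta_i<2\pi$, and they proposed higher genus as an open
direction. Recently \textsc{C.~Liu} and \textsc{X.~Xu} \cite{LX} admitted angles above $2\pi$,
provided $A<2\pi$. Their existence theorem is the case $g=0$, $r\equiv0$ of
Cor.~\ref{cor:classical}.

\paragraph{Convex metrics on the sphere.}
Bobenko and Lutz suggested that \cite{IPW} might extend to decorations. It does, provided one
radius is allowed to reach or exceed $\pi/2$. Vertices of angle $2\pi$ can be admitted as well.

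\begin{theorem}[convex prescribed cone-angle problem]\label{thm:convex}
Let $g=0$ and $\Theta\in(0,2\pi]^V$, with at least three entries less than $2\pi$. Let $\Sigma$ be
a complete hyperbolic metric on $S\setminus V$.
\begin{enumerate}[label=\arabic*.]
\item \emph{(existence)} There is a decorated spherical metric with invariant $\Sigma$ and
cone-angles $\Theta$ if and only if $0<A(\Theta)<2\min_i\Theta_i$.
\item \emph{(uniqueness)} This metric is unique. Its Delaunay triangulations consist of convex
triangles, and at most one of its radii is $\geq\pi/2$.
\end{enumerate}
\end{theorem}

\paragraph{Projective structures and mixed volumes.}
Our invariant is the hyperbolic surface in \textsc{W.~Thurston}'s parametrization of M\"obius
structures \cite{KP,Baba}. For the link between that parametrization, circle patterns and ideal
polyhedral surfaces, see \cite{SY,LL}. To prove Thm.~\ref{thm:existence} we deform the discrete
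conformal class of a spherical metric into its smooth conformal class, without losing compactness.
The estimate behind this combines a length--area argument in the manner of \cite{Tan} with a
convexity argument in the spirit of \cite{Aki}.

For radii up to $\pi/2$, the infinitesimal rigidity behind Thm.~\ref{thm:convex} follows by the
dimension reduction of \cite{BI,IPW}, which goes back to Alexandrov's work on mixed volumes. For a
larger radius that argument has a term of the wrong sign. We then use the Brunn--Minkowski
inequality on the cone over the surface; compare \cite{KM} for smooth domains.

\paragraph{Open problems.}
The hypothesis $\deg\Theta\neq0$ cannot simply be dropped (Example~\ref{ex:none}), and uniqueness
fails in genus $2$ for arbitrarily small area (Example~\ref{ex:many}). The second example gives
non-rigidity of the kind conjectured in \cite{IPW}. We do not determine all solvable $\Theta$; this
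is open in the smooth theory too. Resonant angles are not treated here, so the uniformization
theorem \cite[Thm.~2]{BL2} is complementary to our results. For $g\geq1$ and non-resonant $\Theta$
with $A>0$ and all $\Theta_i\geq2\pi$, min--max methods give smooth solutions even if
$\deg\Theta=0$ \cite{BDM}. We do not know whether the same holds for discrete classes.

\section{Decorated spherical surfaces and their invariant}\label{sec:invariant}

\subsection{Decorated spherical metrics}

A \emph{spherical metric} $d$ has curvature $1$ on $S\setminus V$ and a conical singularity of
angle $\theta_i>0$ at each $i\in V$; the value $2\pi$ is allowed. Metrics and tessellations are
taken up to isotopy relative to $V$. Tessellations may have loops and multiple edges.

Let $\delta_{ij}$ be the infimum of the lengths of arcs from $i$ to $j$ with interior in
$S\setminus V$. For $i=j$ we admit only essential arcs. A \emph{decoration} is a vector
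$r\in\RR^V_{\geq0}$ with
\begin{equation}\label{eq:decoration}
  r_i+r_j<\delta_{ij}\qquad\text{for all }i,j\in V .
\end{equation}
The closed balls $D_i$ of radius $r_i$ are then disjoint standard cone-disks, and $r_i<\pi$.
Indeed, a growing ball stays standard until it reaches another vertex or touches itself along a
geodesic loop, and such a loop is essential if it is shorter than $2\pi$. The ball cannot stay
standard up to radius $\pi$, since then $g=0$ and $n\leq2$. A vertex is \emph{ideal} if $r_i=0$ and
\emph{hyperideal} otherwise.

We write $(d_k,r^k)\to(d,r)$ if $r^k\to r$ and the identity is bi-Lipschitz from $d$ to $d_k$ with
constants tending to $1$. Then the $\delta_{ij}$ and suitably normalized developing maps converge.
In particular \eqref{eq:decoration} is an open condition.

Put $N=S\setminus(V\cup\bigcup\operatorname{int}D_i)$. The lifts of the boundary circles and
punctures of $N$ are the \emph{vertices} of the universal cover $\tilde N$. The developing map
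assigns to a vertex $v$ a center $p_v\in\mathbb{S}^2$ and a vector
\[
  C_v=(p_v,\cos r_v)\in\RR^{3,1},\qquad \ip{C_v}{C_v}=\sin^2r_v .
\]
We regard $\mathbb{S}^2$ as the ideal boundary of $\mathbb{H}^3\subset\RR^{3,1}$. The holonomy fixes
the point $o=(0,0,0,1)$.

\subsection{The fundamental discrete conformal invariant}

Double $N$ along its boundary by inversion in the vertex-circles; if there is no boundary, keep
$N$. The result $M$ has a M\"obius structure. Its universal cover $\tilde M\supseteq\tilde N$ is
conformally a disk.

A \emph{disk} in $\tilde M$ is an open set that develops homeomorphically onto a round disk, and we
identify the two. Its \emph{ideal points} are the boundary points to which the inverse map does not
extend continuously. Its \emph{core} is the convex hull of the ideal points in the Poincar\'e
metric of the disk. We use the following theorem of Thurston and Kulkarni--Pinkall
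\cite{KP,Baba}.
\begin{quote}
The non-empty cores partition $\tilde M$. The disk $B_x$ whose core contains $x$ depends
continuously on $x$. It is the unique disk containing $x$ whose Poincar\'e metric at $x$ is
smallest.
\end{quote}
These smallest values form a conformal metric, the \emph{Thurston metric}.

\begin{proposition}[polygons and strips]\label{prop:structure}
Let $(d,r)$ be a decorated spherical metric.
\begin{enumerate}
\item Let $x\in\tilde N$, and let $B_x$ have center $z$ and radius $R$. If $B_x$ meets the boundary
line $v$ of $\tilde N$, then $\ip{z}{p_v}\leq\cos R\cos r_v$.
\item There is a tessellation $\Del$ of $(S,V)$ such that $N$ consists of one polygon for each face
and one strip for each edge. A polygon lifts to the intersection of a core with $\tilde N$. It is a
convex hyperbolic polygon with ideal and truncated hyperideal vertices, given by the vectors $C_v$.
\item In a suitable M\"obius coordinate $\zeta$, the strip of an edge $e$ is a sector
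\[
  \{s_1\leq|\zeta|\leq s_2,\ 0\leq\arg\zeta\leq\beta_e\},\qquad 0<\beta_e\leq2\pi+\max_i\theta_i .
\]
Here $|\zeta|=s_1,s_2$ are the vertex-circles of $e$, with $s_1=0$ or $s_2=\infty$ at ideal ends.
Inside the strip the disks $B_x$ are half-planes, their cores are radial, and the Thurston metric
is $|d\zeta|/|\zeta|$.
\end{enumerate}
\end{proposition}

This proposition and Props.~\ref{prop:stability} and~\ref{prop:convex} are proved in
Appendix~\ref{sec:appendix}. We call $\Del$ the \emph{Delaunay tessellation}, and any triangulation
refining it a \emph{Delaunay triangulation}. Collapsing the strips glues the polygons into a
hyperbolic surface. It has cusps at the ideal vertices and geodesic boundary at the hyperideal ones.

\begin{definition}[fundamental discrete conformal invariant]
This surface, completed by funnels, is the \emph{fundamental discrete conformal invariant}
$\Sigma(d,r)$. Decorated metrics with the same invariant form a \emph{discrete conformal class}.
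\end{definition}

Equivalently, take a Delaunay triangulation and glue the hyperideal triangles determined by the
Gram matrices of the triples $C_v$.

\begin{proposition}[stability]\label{prop:stability}
Let $(d_k,r^k)\to(d,r)$. For large $k$ the Delaunay tessellation of $(d_k,r^k)$ refines $\Del$. Each
disk $B_x$ with $x$ inside a strip is a limit of such disks for $(d_k,r^k)$. Moreover
$\Sigma(d_k,r^k)\to\Sigma(d,r)$.
\end{proposition}

\subsection{Convex triangles}

Let $T$ be a geodesic triangulation by convex triangles and let $\phi\in\RR^V$. For a developed
triangle $F$ define $\xi_F(\phi)\in\RR^3$ by $\ip{\xi_F(\phi)}{p_v}=\phi_v$ at its three vertices.
If $F$ and $F'$ share the edge $e$, then
\[
  \xi_{F'}(\phi)-\xi_F(\phi)=\mu_e(\phi)\,\nu,
\]
where $\nu$ is the unit normal of $e$ pointing into $F'$. This defines $\mu_e(\phi)\in\RR$. From now
on
\[
  a_i=\cos r_i .
\]
Then $\xi_F(a)=z/\cos R$, where $z$ and $R$ are the center and radius of the face-circle of $F$.
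Consider the condition
\begin{equation}\tag{H}\label{eq:H}
  \text{every point of $S$ has distance less than $\pi/2$ from $V$.}
\end{equation}

\begin{proposition}\label{prop:convex}
Suppose that $d$ satisfies \eqref{eq:H}, and let $r$ be any decoration.
\begin{enumerate}
\item For $x\in\tilde N$ the disk $B_x$ has radius less than $\pi/2$, and $B_x\cap\tilde N$ extends
to an isometric immersion of $B_x$ into $S\setminus V$.
\item Every Delaunay triangulation is realized by convex geodesic triangles.
\item On such a triangulation $\mu_e(a)>0$ for the edges of $\Del$, and $\mu_e(a)=0$ for the others.
\end{enumerate}
\end{proposition}

For radii below $\pi/2$, the inequality $\mu_e(a)\geq0$ is the local Delaunay condition
\cite[Lem.~3.7(ii)]{BL2}. Hence $\Del$ and $\Sigma(d,r)$ are then the tessellation and the invariant
of \cite{BL2}. By item (i) of the next lemma this applies to all metrics considered there.

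We call $d$ \emph{convex} if $g=0$, all $\theta_i\leq2\pi$, and at least three $\theta_i$ are less
than $2\pi$. A convex metric has curvature $\geq1$ in Alexandrov's sense and is not a spindle, so
its diameter is less than $\pi$.

\begin{lemma}\label{lem:H}
Condition \eqref{eq:H} holds if (i) $d$ has a triangulation by convex triangles with vertices in
$V$, or (ii) $d$ is convex, or (iii) $d$ has area less than $2\pi$.
\end{lemma}

\begin{proof}
(i) A point $y$ of a convex triangle is a non-negative combination of the vertices. So it has
positive scalar product with one of them.

(ii) By Alexandrov's theorem \cite{Ale}, $(S,d)$ is the boundary of a possibly degenerate convex
polyhedron in $\mathbb{S}^3$ whose vertices are the cone-points. Having at least three vertices, the
polyhedron contains no antipodal points. Thus (i) applies.

(iii) Suppose that $Z=\{y:d(y,V)\geq\pi/2\}$ is non-empty. Each $y\in Z$ is the center of an
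immersed open hemisphere, which has too much area to be embedded. So two of its lifts to the
universal cover of $S\setminus V$ overlap, and their centers are joined by a segment of length less
than $\pi$. Hemispheres centered on this segment lie in the union of the two lifts. The segment
therefore projects to a geodesic loop in $Z$.

Since $Z$ is compact, there is a shortest such loop. It has no corner, for otherwise moving the base
point along it would give a shorter one. The hemispheres along this closed geodesic form an immersed
spindle. It extends to a branched covering of $S$ by a sphere, in which only the two tips can map to
$V$. Hence $g=0$ and $n\leq2$, a contradiction.
\end{proof}

\section{Local analysis of the discrete conformal mapping problem}\label{sec:local}

In this section $d$ satisfies \eqref{eq:H} and $T$ is a Delaunay triangulation of $(d,r)$.

\subsection{The variation of the cone-angles}

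Each triangle of $T$ is the link of $o$ in the pyramid spanned by $o$ and three vectors $C_v$. Keep
these vectors, and hence $\Sigma$, fixed. Move the apex in each pyramid so that the numbers
$\omega_i=-\ip{o}{C_i}$ take prescribed values near $a$. The apex does not lie in the base plane, so
the resulting angle sums $\theta^T(\omega)$ depend smoothly on $\omega$ and on the Gram matrices.

For an edge $ij$ of length $\ell_{ij}$ let $t_{ij}$ be its unit tangent at $i$, and put
\[
  \phi_{ij}=\ip{\xi_F(\phi)}{t_{ij}}=\frac{\phi_j-\phi_i\cos\ell_{ij}}{\sin\ell_{ij}},
  \qquad
  q_i(\phi,\psi)=\sum_j\mu_{ij}(\phi)\,\psi_{ij}.
\]
The sum runs over the edge-ends at $i$. Further let $Q_\eta(\phi,\psi)=\sum_i\eta_i\,q_i(\phi,\psi)$.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item Each $q_i$ is symmetric, and $Q_\eta(\phi,\psi)$ is symmetric in all three arguments.
\item We have $a_{ij}>0$. The points $\xi_F(a)-a_ip_i$ bound a star-shaped polygon $\Pi_i$ in the
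tangent cone at $i$, and $q_i(a,a)=2\area\Pi_i>0$.
\item If $\theta_i\leq2\pi$ and $q_i(a,\phi)=0$, then $q_i(\phi,\phi)\leq0$. Equality forces
$\mu_{ij}(\phi)=0$ for all edges at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle of directions at $i$, which has length $\theta_i$, put
$s_\phi(t)=\ip{\xi_F(\phi)}{t}$ for $t$ in $F$. This function is continuous, and
$s_\phi''+s_\phi=\sum_j\mu_{ij}(\phi)\delta_{t_{ij}}$. Hence
\begin{equation}\label{eq:wirtinger}
  q_i(\phi,\psi)=\int\bigl(s_\phi s_\psi-s_\phi's_\psi'\bigr).
\end{equation}
Moreover $Q_\eta(\phi,\psi)=\sum_e\mu_e(\phi)(\eta_i\psi_{ij}+\eta_j\psi_{ji})$, and the bracket is
symmetric in $\eta$ and $\psi$. This gives (i).

For (ii) we use $r_i+r_j<\ell_{ij}<\pi$. If $a_i>0$, then
$a_i\cos\ell_{ij}<\cos r_i\cos(r_i+r_j)\leq a_j$. If $a_i\leq0$, then
$a_i\cos\ell_{ij}\leq|a_i|<a_j$. Thus $a_{ij}>0$. The side of $\Pi_i$ with outer normal $t_{ij}$ has
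support number $a_{ij}$ and length $\mu_{ij}(a)\geq0$, and not all these lengths vanish.

If $\theta_i\leq2\pi$, Wirtinger's inequality shows that the form \eqref{eq:wirtinger} on $H^1$ is
non-positive on functions of mean zero. It is positive on $s_a$, hence non-positive on the
orthogonal complement of $s_a$. A null vector in this complement lies in the radical, and so
satisfies $s''+s=0$. This is (iii).
\end{proof}

The next formula is a version of the angle variation in \cite{GT,BL2} that is valid for all radii.

\begin{lemma}\label{lem:derivative}
If $\dot\omega=-\phi$ at $\omega=a$, then $\dot\theta_i^T=q_i(a,\phi)$. Thus the Jacobian of
$\theta^T$ is $-Q_a$, and it does not depend on $T$.
\end{lemma}

\begin{proof}
In the pyramid over $F$ the apex has velocity $\xi=\xi_F(\phi)$. After transporting it back to $o$
we have $\dot p_i=-a_i(\xi-\ip{\xi}{p_i}p_i)$. Let $\nu_{ij}$ be the normal of $ij$ pointing into
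$F$. Differentiating $t_{ij}=(p_j-p_i\cos\ell_{ij})/\sin\ell_{ij}$ gives
$\ip{\dot t_{ij}}{\nu_{ij}}=-a_{ij}\ip{\xi}{\nu_{ij}}$. So the angle of $F=ijk$ at $i$ has derivative
$a_{ij}\ip{\xi}{\nu_{ij}}+a_{ik}\ip{\xi}{\nu_{ik}}$. Summing over the corners at $i$ gives
$q_i(\phi,a)$. By symmetry this equals $\sum_j\mu_{ij}(a)\phi_{ij}$, to which only the edges of
$\Del$ contribute.
\end{proof}

\subsection{Rigidity of convex metrics}

\begin{proposition}[infinitesimal rigidity]\label{prop:infinitesimal}
If $d$ is convex, then $Q_a$ is non-degenerate.
\end{proposition}

\begin{proof}
Suppose that $\phi\neq0$ and $q_i(a,\phi)=0$ for all $i$. If all $\mu_e(\phi)$ vanished, the
$\xi_F(\phi)$ would be a single non-zero vector fixed by the holonomy. This is impossible: two
cone-points have distance in $(0,\pi)$, so the rotations about them have different axes. By
Lem.~\ref{lem:forms}(iii), for every Delaunay triangulation,
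\begin{equation}\label{eq:negative}
  q_i(\phi,\phi)\leq0\ \text{ for all $i$, strictly at both ends of some edge.}
\end{equation}
Each edge has an end with $a_i>0$. So if all $a_i\geq0$, we get $Q_a(\phi,\phi)<0$, a contradiction.

Since the diameter is less than $\pi$, the remaining case is that exactly one entry, say $a_1$, is
negative and the others are positive. Then $\pi/2<\ell_{1j}<\pi$, and there are no loops at $1$. The
coordinate vector $e_1$ therefore satisfies
\[
  Q_a(e_1,e_1)=-\sum_j\mu_{1j}(a)\cot\ell_{1j}>0 .
\]
For small $t>0$ and $\eta\in(1,2)^V$, the vector $a-t\eta$ belongs to a decoration of $d$ with
positive radii. By Prop.~\ref{prop:stability}, its Delaunay triangulations are among the finitely
many refinements of $\Del$, and each of them is Delaunay on a closed set of decorations. The
interiors of these closed sets are dense. So there are a refinement $T$ and vectors
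$a^k=a-t_k\eta^k$ with $t_k\to0$ such that $T$ is Delaunay on a neighborhood of each $a^k$. By
\eqref{eq:negative} there is $c>0$ with
\[
  Q_{a^k}(\phi,\phi)\geq ct_k,\qquad Q_{a^k}(\phi,e_1)=O(t_k),\qquad Q_{a^k}(e_1,e_1)\geq c .
\]
Thus $Q_{a^k}$ is positive definite on a plane for large $k$. This contradicts the following lemma.
\end{proof}

\begin{lemma}\label{lem:BM}
Let $d$ be convex, and let $a_1<0<a_j<1$ for $j\neq1$. Suppose that $T$ is Delaunay for all
decorations near $r$. Then $Q_a$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
The Euclidean cone over $(S,d)$ is a $3$-dimensional Alexandrov space of non-negative curvature. For
a point $y$ at radius $|y|$ over $\hat y\in S$ put $b_i(y)=|y|\cos d(\hat y,i)$. Then $-b_i$ is a
Busemann function. So $b_i$ is convex, and its gradient has length one almost everywhere. The set
\[
  K_a=\{y: b_i(y)\leq a_i\text{ for all }i\}
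\]
is convex, and compact by \eqref{eq:H}.

In such a space the Brunn--Minkowski inequality holds \cite{Pet,Stu}: the set $K_t$ of
$t$-intermediate points of geodesics between compact sets $K_0,K_1$ of positive volume satisfies
$\vol(K_t)^{1/3}\geq(1-t)\vol(K_0)^{1/3}+t\vol(K_1)^{1/3}$. By convexity of the $b_i$, it follows
that $a\mapsto\vol(K_a)^{1/3}$ is concave. By the coarea formula, $\partial\vol(K_a)/\partial a_i$ is
the area of the facet $K_a\cap\{b_i=a_i\}$. We compare this facet with $\Pi_i$.

\emph{The facet has area at most $\area\Pi_i$.} Let $y$ be a point of it. Develop the cone over a
shortest path from $i$ to $\hat y$. Then $y$ becomes $a_ip_i+\tau$ with $\tau$ in the tangent cone at
$i$, and the correspondence $\tau\mapsto y$ preserves area. Toponogov's comparison for the hinge
formed with an edge $ij$ gives
\[
  a_j\geq b_j(y)\geq\ip{a_ip_i+\tau}{p_j}.
\]
So $\ip{\tau}{t_{ij}}\leq a_{ij}$ for every edge making an acute angle with $\tau$. Hence
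$\tau\in\Pi_i$.

\emph{Equality holds for $i\neq1$.} Let $x$ lie in a polygon or strip adjacent to a vertex $v$ over
$i$, and let $B_x$ have center $z$ and radius $R$. By Prop.~\ref{prop:convex}(i) we may regard $z$
as a point of $S$. Let $y$ be the point at radius $1/\cos R$ over $z$.

If $b_k(y)>a_k$ for some $k$, then $d(z,k)<R+r_k$. A shortest path from $z$ to $k$ then meets $D_k$
inside the immersed disk $B_x$. This contradicts Prop.~\ref{prop:convex}(i) if $r_k=0$, and
Prop.~\ref{prop:structure}(i) if $r_k>0$. So $y\in K_a$.

The developed segment from $p_v$ to $z$ lies in the union of $B_x$ and the vertex-disk. It therefore
defines a path in $S$, whose length has cosine $a_i\cos R$. Thus $b_i(y)\geq a_i$. So equality holds
and the path is a shortest one. The point $a_ip_i$ also lies in $K_a$, by the computation in
Lem.~\ref{lem:forms}(ii) with $d(i,j)$ in place of $\ell_{ij}$. By convexity, the segment from
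$a_ip_i$ to $y$ lies in the facet. As $x$ circles $v$, the point $z/\cos R-a_ip_v$ runs through
$\partial\Pi_i$. Shortest paths from $i$ do not cross, so these segments sweep out the area of
$\Pi_i$.

Now let $W(a)=\frac16Q_a(a,a)$. Then $\partial W/\partial a_i=\area\Pi_i$, and the Hessian of $W$ is
$Q_a$. Near $a$ the difference $\vol(K_a)-W(a)$ depends only on $a_1$, is non-increasing, and is
homogeneous of degree $3$. So it equals $c|a_1|^3$ with $c\geq0$. Hence $Q_a$ is bounded above by the
Hessian of $\vol(K_a)$. That Hessian is non-positive on a hyperplane, because $\vol(K_a)^{1/3}$ is
concave.
\end{proof}

\begin{proposition}[local rigidity]\label{prop:local}
Let $d$ be convex. Suppose that two sequences of decorated metrics converge to $(d,r)$, and that
their $k$-th terms have the same invariant and the same cone-angles. Then these terms coincide for
large $k$.
\end{proposition}

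\begin{proof}
Develop the common invariant into $\RR^{2,1}$. The two metrics equip it with proportional vertex
vectors $C_i$ and $C_i'=\lambda_iC_i$. Both systems of vectors converge to that of $(d,r)$, so
$\lambda_i\lambda_j\to1$ along the three sides of each triangle. Hence $\lambda_i\to1$. With respect
to the $C_i$, the apices of the two metrics have coordinates $\omega$ and $\omega'$ that both tend
to $a$.

By Prop.~\ref{prop:stability}, both Delaunay tessellations refine $\Del$, and the faces of $\Del$
are convex polygons in the common invariant. For each point of the segment $[\omega,\omega']$,
triangulate these polygons so that the piecewise linear function with the given values at the $C_i$
is concave on each polygon. Concavity across a diagonal means that the two pyramids meet there at a
dihedral angle of at most $\pi$. So at the endpoints we recover the two given metrics.

Where several triangulations qualify, the function is linear on the larger cells. The pyramids over
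such a cell then share their apex, and the angle sums agree. The angle sums thus form a continuous,
piecewise smooth function on the segment. By Lem.~\ref{lem:derivative}, its Jacobian on every piece
tends to $-Q_a$ as $k\to\infty$. Integration gives $0=(Q_a+o(1))(\omega'-\omega)$. By
Prop.~\ref{prop:infinitesimal}, $\omega=\omega'$ for large $k$.
\end{proof}

\section{Global analysis of the discrete conformal mapping problem}

\subsection{Shear coordinates and the mean field equation}

Fix a triangulation of $(S,V)$ with edge set $E$. Let $L_i\colon\RR^E\to\RR$ be the sum of the
coordinates over the edge-ends at $i$. The map $L\colon\RR^E\to\RR^V$ is onto, and we fix a linear
right inverse $\iota$. Shear coordinates \cite{Fock} identify the complete hyperbolic metrics on
$S\setminus V$, up to isotopy, with the cone $\{L\geq0\}$. Here $L_i$ is the length of the boundary
geodesic at $i$, and $L_i=0$ at a cusp. The Teichm\"uller space of $(S,V)$ is $\Teich=\ker L$.

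For a closed curve $\gamma$ with geodesic length $\ell(\gamma)$, the function
$2\cosh(\ell(\gamma)/2)$ is a sum of exponentials of linear forms \cite{Fock}. In particular it is
convex, so
\begin{equation}\label{eq:quasiconvex}
  \ell_{(1-t)X+tX'}(\gamma)\leq\max\{\ell_X(\gamma),\ell_{X'}(\gamma)\},\qquad 0\leq t\leq1 .
\end{equation}
We also use three standard facts \cite{Bus}: the collar lemma, Mumford's compactness theorem, and
the compactness of the part of $\Teich$ where a filling system of curves has bounded length.

Fix a non-resonant $\Theta$ with $A>0$. Choose smooth metrics $g_X$ of area one on $S$ that
represent $X\in\Teich$ and depend smoothly on it. Let $G_X$ be the Green's function and $k_X$ the
curvature of $g_X$. Put
\[
  h_X=h^*_X\exp\Bigl(-2\sum_i(\Theta_i-2\pi)\,G_X(\cdot,i)\Bigr),
  \qquad \Delta\log h_X^*=2k_X-4\pi\chi(S),
\]
with $\log h_X^*$ of mean zero. The spherical metrics conformal to $g_X$ with cone-angles $\Theta$
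are the metrics $d(X,u)=A\,h_Xe^ug_X/\!\int h_Xe^u$, where $u$ solves
\begin{equation}\label{eq:meanfield}
  -\Delta u=2A\Bigl(\frac{h_Xe^u}{\int h_Xe^u}-1\Bigr),\qquad\int u=0 .
\end{equation}
The function $h_X$ depends continuously on $X$ in $L^p$ for some $p>1$. So \eqref{eq:meanfield}
reads $u=\KK(X,u)$ with a completely continuous map $\KK\colon\Teich\times C^0(S)\to C^0(S)$.
Convergence of solutions $(X,u)$ implies bi-Lipschitz convergence of the metrics. We quote three
theorems.
\begin{itemize}
\item \emph{Chen--Lin} \cite{CL}. For fixed $X$ the solutions of \eqref{eq:meanfield} are bounded,
and the Leray--Schauder degree of $u\mapsto u-\KK(X,u)$ on a large ball is $\deg\Theta$. In their
notation $\rho=2A$ and $\alpha_i=\Theta_i/2\pi-1>-1$.
\item \emph{Mondello--Panov} \cite[Thm.~E]{MP}. For non-resonant $\Theta$ the forgetful map to the
moduli space of $(S,V)$ is proper. That is, a sequence of spherical metrics with cone-angles
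$\Theta$ and convergent conformal structures has a subsequence that converges in the bi-Lipschitz
sense, up to diffeomorphisms fixing $V$.
\item \emph{Troyanov, Luo--Tian} \cite{Tro,LT}. For any $\Theta$ as in Thm.~\ref{thm:convex}, each
conformal class contains exactly one spherical metric with these angles if $0<A<2\min_i\Theta_i$,
and none otherwise.
\end{itemize}

\subsection{Proof of the spherical prescribed cone-angle theorem}

Write points of $\RR^E$ as $Y=X+\iota(r)$ with $X\in\Teich$ and $r\in\RR^V$. Negative radii are
admitted in order to avoid a boundary. With $r^+=\max(r,0)$ and $r^-=\min(r,0)$, let
\[
  \ZZ=\bigl\{(u,Y)\in C^0(S)\times\RR^E:\ u=\KK(X,u),\ r^+\text{ is a decoration of }d(X,u)\bigr\}.
\]
This is a relatively open subset of the closed set $\{u=\KK(X,u)\}$. Define
\[
  \FF\colon\ZZ\to\RR^E,\qquad \FF(u,Y)=\Sigma\bigl(d(X,u),r^+\bigr)+\iota(r^-).
\]
This map is continuous by Prop.~\ref{prop:stability}. By construction,
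\begin{equation}\label{eq:sign}
  L_i(\FF)\text{ has the same sign as }r_i,\quad\text{and}\quad L_i(\FF)=r_i\text{ if }r_i\leq0 .
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:existence}]
Let $\Sigma_0\in\{L\geq0\}$ be the given metric. By \eqref{eq:sign} it suffices to solve
$\FF=\Sigma_0$ on $\ZZ$. We deform this equation in two stages:
\begin{align}
  \FF-s\Sigma_0&=0, && s\text{ from $1$ to $0$},\label{eq:stage1}\\
  t\FF+(1-t)Y&=0, && t\text{ from $1$ to $0$}.\label{eq:stage2}
\end{align}
Lemmas~\ref{lem:proper} and~\ref{lem:homotopy} below show that the solutions of all these equations
form a compact subset of $\ZZ$. Choose a bounded open neighborhood $O$ of it in $C^0(S)\times\RR^E$
whose closure meets $\{u=\KK(X,u)\}$ only inside $\ZZ$. This intersection is compact. By Tietze's
theorem, $\FF$ extends from it to a bounded continuous map on $\overline O$.

Pair $u-\KK(X,u)$ with the left-hand sides of \eqref{eq:stage1} and \eqref{eq:stage2}. This gives a
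homotopy of compact perturbations of the identity without zeros on $\partial O$. It ends at the map
\[
  (u,Y)\mapsto\bigl(u-\KK(X,u),\,Y\bigr),
\]
all of whose zeros lie in $O$. The degree of this map is that of $u\mapsto u-\KK(0,u)$, namely
$\deg\Theta\neq0$. So the initial map has a zero in $O$. This zero lies in $\ZZ$ and solves
$\FF=\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Cors.~\ref{cor:ranges} and~\ref{cor:classical}]
In both cases of Cor.~\ref{cor:ranges} the angles are non-resonant. In case (i) only $c_0=1$
contributes to $\deg\Theta$. In case (ii) write the series as
\[
  (1-x)^{2-2g}\prod_i\frac{1-x^{\Theta_i/2\pi}}{1-x}.
\]
Below the exponent $A/4\pi$, each factor has constant term $1$ and non-negative coefficients. So
$\deg\Theta\geq1$.

In Cor.~\ref{cor:classical} case (i) applies. The solution consists of convex triangles by
Lem.~\ref{lem:H}(iii) and Prop.~\ref{prop:convex}. Its vertex-disks have area
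$\Theta_i(1-\cos r_i)<A$, so its radii are less than $\pi/2$.
\end{proof}

\subsection{Proof of the convex prescribed cone-angle theorem}

\begin{proof}[Proof of Thm.~\ref{thm:convex}]
The condition is necessary by the theorem of Luo and Tian. Suppose that it holds. Then $\Theta$ is
non-resonant, and the projection $(X,u)\mapsto X$ from the solutions of \eqref{eq:meanfield} to
$\Teich$ is a continuous bijection. It is proper by Lem.~\ref{lem:smooth} below, hence a
homeomorphism. So $Y$ identifies $\ZZ$ with an open subset of $\RR^E$. This set is connected, since
the admissible $r$ over each $X$ are star-shaped about $0$.

By Prop.~\ref{prop:local} and \eqref{eq:sign}, $\FF$ is locally injective. By invariance of domain
it is a local homeomorphism. By Lem.~\ref{lem:proper} it is proper, and therefore a covering of
$\RR^E$. Thus $\FF$ is a homeomorphism, which gives existence and uniqueness. The last assertions
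follow from Lem.~\ref{lem:H}(ii), Prop.~\ref{prop:convex}, and the bound on the diameter.
\end{proof}

\subsection{Compactness}

\begin{lemma}[comparison of smooth and discrete classes]\label{lem:collar}
There is an increasing function $\Psi$ with $\Psi(0+)=0$, depending only on $g$, $n$ and an upper
bound for the cone-angles, with the following property. Let $\gamma$ be a simple closed geodesic of
$\Sigma=\Sigma(d,r)$, possibly a boundary geodesic. Then $N$ contains an annulus homotopic to
$\gamma$ of modulus at least $1/\Psi(\ell_\Sigma(\gamma))$. In particular, the conformal structure
$X$ of $d$ satisfies
\begin{equation}\label{eq:comparison}
  \ell_X(\gamma)\leq\pi\,\Psi\bigl(\ell_\Sigma(\gamma)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\ell_\Sigma(\gamma)$. In the convex core of $\Sigma$, the curve $\gamma$ has an embedded
one-sided collar $U$ of width $w=\operatorname{arsinh}(1/\sinh(\ell/2))$. The polygons develop to an
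equivariant pleated surface in $\mathbb{H}^3$, and the holonomy fixes $o$. So the distance from $o$
is a well-defined $1$-Lipschitz function $f$ on the convex core. It oscillates by at most $2w+\ell$
on $U$.

An edge $e$ of $\Del$ develops into a geodesic of $\mathbb{H}^3$. Along it
$\cosh f=\cosh f_0\cosh s$, where $s$ is a suitable arc length and $f_0\geq0$. Hence
\[
  f_0+|s|-\log4\leq f\leq f_0+|s| .
\]
It follows that $e\cap U$ has total length at most $2(2w+\ell+\log4)$, however often $e$ crosses
$U$.

The preimage of $U$ under the collapsing map $N\to\Sigma$ is an annulus. In the Thurston metric its
two ends have distance at least $w$. Its area is
\[
  \area(U)+\sum_e\beta_e\,\operatorname{length}(e\cap U)\leq C\,(1+w+\ell),
\]
because $\area(U)$, the number of edges and the $\beta_e$ are bounded. So its modulus is at least
$1/\Psi(\ell)$, where $\Psi(\ell)=C(1+w+\ell)/w^2$. Inequality \eqref{eq:comparison} follows from the
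Schwarz lemma.
\end{proof}

\begin{lemma}\label{lem:smooth}
The solutions $(X,u)$ of \eqref{eq:meanfield} with $X$ in a compact subset of $\Teich$ form a compact
set.
\end{lemma}

\begin{proof}
Let $X_k\to X$ and $d_k=d(X_k,u_k)$. By the theorem of Mondello and Panov, we may assume that there
are maps $(S,d)\to(S,d_k)$ that fix $V$ and are uniformly bi-Lipschitz, for some spherical metric
$d$. As maps to $(S,g_X)$ they are uniformly quasiconformal. Since $\chi(S\setminus V)<0$, a
subsequence converges uniformly to a homeomorphism. So small $g_X$-balls have uniformly small
$d_k$-area.

By the Brezis--Merle inequality \cite{BM}, $e^{u_k}$ is then bounded in every $L^q$, $q<\infty$. By
Jensen's inequality, $\int h_{X_k}e^{u_k}$ is bounded below. The right-hand side of
\eqref{eq:meanfield} is therefore bounded in $L^{p'}$ for some $p'>1$, and $(u_k)$ is precompact in
$C^0$.
\end{proof}

\begin{lemma}\label{lem:proper}
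The map $\FF$ is proper.
\end{lemma}

\begin{proof}
Suppose that $\FF(u_k,Y_k)$ converges. By \eqref{eq:sign} the negative parts of the radii converge,
and so do the invariants $\Sigma_k$. We may therefore assume that all radii $r^k_i$ are
non-negative. Applying \eqref{eq:comparison} to a filling system of curves shows that $(X_k)$ is
precompact. By Lem.~\ref{lem:smooth} and $r_i^k<\pi$, we may assume that $(X_k,u_k)$ and $r^k$
converge, with limits giving $d$ and $r$. It remains to show that $r$ satisfies
\eqref{eq:decoration}.

Otherwise $r_i+r_j=\delta_{ij}(d)$ for some $i,j$ with $r_i>0$. Then there are essential arcs from
$i$ to $j$ that leave the two vertex-disks of $(d_k,r^k)$ only along a subarc of length tending to
zero. We may assume that these subarcs converge to a point $y$.

The lengths $L_i(\Sigma_k)$ are bounded. By Lem.~\ref{lem:collar} there are annuli around $i$,
outside all vertex-disks, with moduli bounded below. Every simple core curve of such an annulus
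meets the short subarc. None of them lies in a fixed small standard disk about $y$, because it
encloses the vertex $i$ and avoids a disk of radius about $r_i$ around it. So all these curves cross
an annulus about $y$ whose modulus tends to infinity. Their extremal length therefore tends to
infinity. But this extremal length is the reciprocal of a modulus that is bounded below, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:homotopy}
The solutions of \eqref{eq:stage2} with $t\in[0,1]$ form a compact subset of $\ZZ$.
\end{lemma}

\begin{proof}
Apply $L$ to \eqref{eq:stage2}. By \eqref{eq:sign} we get $r=0$. So the origin of $\Teich$ lies on
the segment from $X$ to $\Sigma=\Sigma(d,0)$. By Lem.~\ref{lem:smooth} it suffices to bound $X$, and
we may assume that $\Teich$ is not a point. For each simple closed geodesic $\gamma$,
\eqref{eq:quasiconvex} and \eqref{eq:comparison} give
\begin{equation}\label{eq:origin}
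  \ell_0(\gamma)\leq\max\bigl\{\ell_\Sigma(\gamma),\ \pi\Psi(\ell_\Sigma(\gamma))\bigr\}.
\end{equation}
Since $\Psi(0+)=0$, the systole of $\Sigma$ is bounded below. By Mumford's theorem, $\Sigma$ has a
filling system of simple closed geodesics of uniformly bounded length. By \eqref{eq:origin} these
curves have bounded length on the fixed surface $0$, so only finitely many systems occur. By
\eqref{eq:comparison} they also have bounded length on $X$. Hence $X$ lies in a finite union of
compact sets.
\end{proof}

\section{Limits of existence and uniqueness}

\begin{example}[convex triangles do not suffice]\label{ex:triangles}
Let $g\geq1$, $n=1$ and $r=0$. Glue the opposite sides of a small regular spherical $4g$-gon. With
only one vertex, all metrics made of convex triangles in one class have the same Delaunay
tessellation \cite[Prop.~4.1(i), Lem.~4.5]{BL2}. In this class each of them is therefore glued from
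a single convex polygon, and has area less than $2\pi$. By Cor.~\ref{cor:ranges}(ii), the full class
contains metrics of every positive area outside $4\pi\mathbb{Z}$.
\end{example}

\begin{example}[radii below $\pi/2$ do not suffice]\label{ex:radii}
Double a convex triangle with $\ell_{12}=\ell_{13}>\pi/2$. The side $23$ has distance $\ell_{12}$
from the vertex $1$. So any $r_1\in(\pi/2,\ell_{12})$ together with $r_2=r_3=0$ is a decoration. By
Thm.~\ref{thm:convex}, no metric with the same angles and the same invariant has $r_1<\pi/2$.
\end{example}

\begin{example}[non-existence]\label{ex:none}
Let $g\geq1$ and $n\geq2$. Fix $\Sigma$, and fix $\Theta_2,\dots,\Theta_n$ such that
$(0,\Theta_2,\dots,\Theta_n)$ is non-resonant with $A>0$. By \eqref{eq:comparison}, the conformal
structures of all solutions with invariant $\Sigma$ and $\Theta_1\leq2\pi$ lie in one compact subset
of $\Teich$. By \cite[Thm.~D]{MP}, no spherical metric with these angles has its conformal structure
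in a given compact set once $\Theta_1$ is small enough. So the class $\Sigma$ contains no solution.
Yet $\Theta$ is non-resonant for small $\Theta_1$, and spherical metrics with these angles exist
\cite[Thm.~A]{MP}.
\end{example}

\begin{example}[non-uniqueness]\label{ex:many}
Fix a small $\lambda>0$ and let $\varepsilon>0$ be small. Take two inscribed spherical pentagons with
four chords of length $\lambda$ and one of length $\varepsilon\lambda$. Glue each into a one-holed
torus bounded by its short side. Take an inscribed rectangle with the same two chord lengths, glue
its long sides to form an edge $e$, and attach the tori to the two short sides. This gives a surface
of genus $2$ with two vertices. Each polygon contains its circumcenter, so the polygons form the
Delaunay tessellation for $r=0$. Changing $\lambda$ is a vertex scaling and preserves the class.

By symmetry, $(1,1)$ and $\phi=(1,-1)$ are eigenvectors of $Q_a$. The first eigenvalue is positive.
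For the second,
\[
  Q_a(\phi,\phi)=2\sum_{\text{loops }e'}\mu_{e'}(a)\tan\frac{\ell_{e'}}2
  -2\mu_e(a)\cot\frac{\ell_e}2 .
\]
As $\varepsilon\to0$ we have $\mu_e(a)\to0$ while the sum has a positive limit. So this expression
is positive for some $\varepsilon>0$. Keep this $\varepsilon$ and let $\lambda\to0$. Then the sum
tends to zero and the last term has a negative limit.

The cone-angles are a $C^1$ function on the class near this family \cite[Prop.~4.11]{BL2}, and we
have shown that their Jacobian determinant takes both signs. So they are not injective on any
connected neighborhood of the family. Hence there are two different equivalent metrics, made of
convex triangles, with the same cone-angles and arbitrarily small area.
\end{example}

\appendix
\section{Delaunay tessellations of arbitrary spherical metrics}\label{sec:appendix}

We call the lifts to $\tilde M$ of the boundary circles of $N$ \emph{mirrors}. They are disjoint
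separating lines, and they form a locally finite family. Reflection in a mirror is an automorphism
of $\tilde M$ that develops to an inversion.

\subsection{Polygons and strips}

\begin{proof}[Proof of Prop.~\ref{prop:structure}]
(i) Let $\sigma$ be the reflection in the mirror $v$. If $x$ lies on $v$, then $\sigma B_x=B_x$ by
uniqueness, and equality holds. So a core that meets a mirror is symmetric with respect to it.
Suppose that $x\notin v$ and the inequality fails. Then the part of $B_x$ beyond $v$ is more than a
hyperbolic half-plane. So $\sigma B_x$ contains $x$ and has a smaller Poincar\'e metric there, which
is impossible.

(ii) Let $P$ be the intersection of the core of $B=B_x$ with $\tilde N$. It is cut from the core by
mirrors orthogonal to $\partial B$, so it is closed and convex in $B$.

Project the developed point $x$ orthogonally to the hyperbolic plane bounded by $\partial B_x$, and
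let $f(x)$ be the distance of the projection from $o$. This function is continuous and descends to
$N$. The projection is an isometry on each core, so $f\to\infty$ along every geodesic ray in $P$.
Such a ray therefore leaves every compact subset of $N$ and ends at an ideal vertex $v$. In
particular, no ray lies in a mirror.

Near $p_v$ the disk $B$ lies in a standard cone neighborhood. So $p_v$ is an isolated ideal point of
$B$, and no mirrors come close to it. The sides of $P$ are locally finite in $B$, and we have just
seen that they cannot accumulate on $\partial B$. Hence $P$ has finitely many sides. By symmetry,
the sides of the core meet mirrors orthogonally. Thus $P$ is either a geodesic joining two vertices
or a polygon as described in (ii).

Call these geodesics, and the sides of the polygons that join two vertices, \emph{leaves}. They
project to disjoint simple essential arcs, so they fall into finitely many isotopy classes. Two
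leaves with the same ends $v,v'$ enclose a region without further vertices, which is therefore
filled by leaves from $v$ to $v'$. Choose $\zeta$ so that the disjoint circles of $v$ and $v'$ are
concentric about $0$. The disks of these leaves are orthogonal to both circles, so they are
half-planes and the leaves are radial. By continuity of $B_x$, the leaves from $v$ to $v'$ fill a
closed sector, of some angle $\beta$.

No deck transformation preserves a pair of vertices, so the sectors embed in $N$. They are finite in
number, and their complement consists of polygons. Since different cores are disjoint, $\beta>0$.
This proves (ii), and all of (iii) except the upper bound. At an ideal end $i$ we have
$\beta\leq\theta_i$. At a hyperideal end the sector meets $\partial D_i$ in an embedded arc that
develops $\lfloor\beta/2\pi\rfloor$ full times around its circle. So $\beta\leq\theta_i+2\pi$.
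\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Prop.~\ref{prop:stability}]
Let $x$ lie inside the strip of an edge $e$ from $v$ to $v'$. The only ideal points of $B=B_x$ are
$\zeta=0$ and $\zeta=\infty$. So the closed half-annulus $\overline B\cap\{s_1\leq|\zeta|\leq s_2\}$
lifts to $\tilde M$. The only exceptions are its tips at ideal ends, near which it lies in standard
cone neighborhoods.

Choose round disks $B_k\to B$ orthogonal to the circles of $v$ and $v'$ for $(d_k,r^k)$. Liftability
of a compact set is an open condition, and in the cone neighborhoods the geometry is explicit. So
for large $k$ the corresponding half-annulus of $B_k$ lifts to $\tilde M_k$, with its circular sides
on the mirrors $v,v'$. Repeated reflection in these sides lifts all of $\overline{B_k}$ except the
two limit points of the pencil. Each limit point is an ideal vertex, a mirror image of one, or an
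accumulation point of mirrors. So these are exactly the ideal points of $B_k$. The core of $B_k$ is
therefore a geodesic containing a leaf from $v$ to $v'$, and $e$ is an edge of the Delaunay
tessellation of $(d_k,r^k)$.

Consequently $\Sigma(d_k,r^k)$ is computed on one of the finitely many triangulations refining
$\Del$. On each of them the Gram matrices converge to those of $(d,r)$, which are non-degenerate and
define $\Sigma(d,r)$. So the Fuchsian holonomies converge, and with them the shear coordinates.
\end{proof}

\subsection{Realization by convex triangles}

\begin{proof}[Proof of Prop.~\ref{prop:convex}]
(i) Suppose that $B_x$ has radius $R\leq\pi/2$. By Prop.~\ref{prop:structure}(i) it does not contain
the center $p_v$ of any boundary line $v$ that it meets. The caps cut off by these lines are simply
connected, so they lift to the punctured vertex-disks. This gives the immersion into
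$S\setminus V$, and \eqref{eq:H} excludes $R=\pi/2$.

Since $N$ is connected, the radii are either all less than $\pi/2$ or all greater. Consider the
decorations $tr$ for $t\in[0,1]$. By Prop.~\ref{prop:stability} the alternative is locally constant
in $t$. For $t=0$ all disks are immersed in $S\setminus V$, so the first alternative holds.

(ii) By (i), the span of the vectors $C_v$ of a face does not contain $o$. Projection along $o$
therefore takes them to the vertices $p_v$ of a strictly convex spherical polygon. If one Delaunay
triangulation is realized by convex triangles, these triangles fill the polygons, and so all
Delaunay triangulations are realized. By Prop.~\ref{prop:stability} this property is locally
constant in $t$. For $t=0$ it holds, because the polygons inscribed in the maximal empty disks form
the classical Delaunay tessellation.

(iii) Triangles in the same face have the same face-circle, so $\mu_e(a)=0$ on diagonals. Let $e$ be
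an edge of $\Del$ between triangles $F$ and $F'$. A half turn in its strip would replace a disk by
its complement, so $\beta_e<\pi$ by (i). In the coordinate $\zeta$, the disk of $F$ is
$\{|\arg\zeta|<\pi/2\}$. The circle of the third vertex $v$ of $F'$ is centered on the ray
$\arg\zeta=\beta_e+\pi/2$, which lies outside the closure of this disk. So
$\ip{\xi_F(a)}{p_v}<a_v$, which means $\mu_e(a)>0$.
\end{proof}

\end{document}
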